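\documentclass[leqno,11pt]{amsart}
\usepackage{amssymb,amsmath}
\theoremstyle{plain}
\newtheorem{theo}{Theorem}[section]
\newtheorem{lemma}[theo]{Lemma}
\newtheorem{prop}[theo]{Proposition}
\theoremstyle{definition}
\newtheorem{defi}[theo]{Definition}
\newtheorem{remark}[theo]{Remark}
\newcommand{\op}{\mathrm{op}}
\newcommand{\cb}{\mathrm{cb}}
\newcommand{\Lcb}{\Lambda_{\cb}}
\newcommand{\spann}{\operatorname{span}}
\newcommand{\Mat}{\operatorname{Mat}}
\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}

\begin{document}
\title{Weak amenability for subfactors via the pull-down identity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of Brothier's theorem that two extremal finite index subfactors of type II$_1$ with the same standard invariant have the same Cowling-Haagerup constant.
The tools are the pull-down identity for Jones projections and square roots of matrices over finite dimensional algebras.
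\end{abstract}
\maketitle

\section*{Introduction and main result}

The higher relative commutants of a finite index subfactor $N\subset M$ form a group-like object, the standard invariant \cite{Jones,Popa_axiom}.
When $N\subset M$ is extremal, Popa studied analytic properties of this object through the symmetric enveloping inclusion $T\subset S$, which plays the role of a crossed product \cite{Popa_94,Popa_99}.
Since $T\subset S$ is built from the subfactor itself, one has to prove that a property defined in this way depends on the standard invariant alone.

Weak amenability of groups and its associated constant go back to Cowling and Haagerup \cite{CH}.
Brothier defined a constant $\Lcb(N,M)$ by approximating the identity of $S$ with completely bounded $T$-bimodular maps of bifinite range.
His main theorem says that $\Lcb(N,M)$ is determined by the standard invariant \cite[Theorem 2.7]{Brothier}.
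His proof follows Popa's treatment of property (T) \cite[Section 9]{Popa_99}.
It compares two subfactors through ultrapowers, using Popa's reconstruction and free independence theorems \cite{Popa_axiom,Popa_free}.

The closest work to ours is that of Popa and Vaes \cite[Section 3]{PV}.
They showed that normal completely bounded $T$-bimodular maps on $S$ correspond to multipliers of the two-sided lattice of relative commutants, and that multipliers are labelled by functions on the irreducible objects of a tensor category.
This gives the simplest earlier proof that we know.
The idea of passing through multipliers is theirs, and so is, in substance, the extension statement in Proposition \ref{prop:extension}.

Our contribution is a more elementary proof.
To our knowledge, the earlier extension arguments follow \cite[Lemma 9.2]{Popa_99}: one takes a non-degenerate commuting square of infinite dimensional algebras, amplifies a map along an orthonormal basis to the basic construction, and checks that the result preserves $S$.
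The conditions on the range and on convergence are then read from the decomposition of $L^2(S)$ into irreducible bimodules \cite[Theorem 4.5]{Popa_99}.
We need neither this amplification nor this decomposition, and we use no tensor category, dilation theorem or ultrapower.
We define the extension by the formula
$$sbt\longmapsto s\theta(b)t,$$
where $s,t\in T$, $b$ lies in a relative commutant and $\theta$ is the multiplier.
After multiplying on the right by a Jones projection, the pull-down identity of Pimsner and Popa \cite{PP86} moves $t$ to the left of $b$.
All estimates then take place in a finite dimensional algebra.
The operator norm estimate is modelled on the comparison of Fourier and Schur multipliers for groups \cite{BF} and on Smith's argument for module maps \cite{Smith}.

Section \ref{sec:setup} lists the standard facts that we use.
In section \ref{sec:extension}, we extend multipliers to $S$.
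In section \ref{sec:constant}, we recognize the maps of bifinite range and prove Brothier's theorem, as Theorem \ref{theo:main}.

\section{Notations and setup}\label{sec:setup}

Throughout, subfactors are extremal, of type II$_1$ and of finite index. Separability is not assumed.
Given $N\subset M$, choose a tunnel and let $(M_j)_{j\in\Z}$ be the resulting tunnel-tower, with $M_{-1}=N$ and $M_0=M$.
Let $e_j\in M_j$ be the Jones projection of $M_{j-2}\subset M_{j-1}\subset M_j$.

The standard invariant is the one-sided lattice of the algebras $M_i'\cap M_j$, with its trace $\tau$ and its Jones projections.
It is well known that it determines the two-sided lattice, where $i\leqslant j$ run over $\Z$.
Indeed, the canonical shift $\sigma:M_i'\cap M_j\to M_{i+2}'\cap M_{j+2}$ is a trace-preserving $*$-isomorphism, compatible with the inclusions and sending $e_k$ to $e_{k+2}$.
It is characterized by $\sigma(x)w=wx$, where $w=e_{i+2}e_{i+3}\cdots e_{j+2}$; see \cite{Bisch} for the shift.
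So an isomorphism $\alpha$ of standard invariants intertwines the shifts, and it extends to negative indices as $\tilde\sigma^{-k}\alpha\sigma^k$ with $k$ large.

The symmetric enveloping algebra $S$ is a II$_1$ factor with an involutive $*$-antiautomorphism $x\mapsto x^\op$.
It contains all the $M_j$, and we use only the following properties \cite[Lemma 1.4 and Proposition 2.6]{Popa_99}:
\begin{itemize}
\item $T:=M\vee M^\op\simeq M\overline\otimes M^\op$, and $S$ is generated by $T$ and $e_1$;
\item $e_j^\op=e_{2-j}$ for $j\in\Z$, and $M_{-n}'\cap S=M_n^\op$ for $n\geqslant0$.
\end{itemize}
For $n\geqslant 0$, put $T_n=M_{-n}\vee M_{-n}^\op$, $B_n=T_n'\cap S$ and $D_n=T_n'\cap T$. Thus
\begin{equation}\label{eq:commutants}
B_n=M_{-n}'\cap M_n,\qquad D_n=(M_{-n}'\cap M)\vee(M'\cap M_n).
\end{equation}
These algebras are finite dimensional and increase with $n$, and $B_0=T'\cap S=\C$.
Let $B=\bigcup_nB_n$ and $D=\bigcup_nD_n$, without taking closures.

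By \cite{PP88}, $M_{-2n}\subset M_{-n}\subset M$ is a basic construction.
Its Jones projection $g_n$ is a fixed word in the $e_j$, times a fixed power of the index.
Taking a tensor product, $T_{2n}\subset T_n\subset T$ is a basic construction with Jones projection $q_n:=g_ng_n^\op\in D_{2n}$.
By \cite[Section 1]{PP86}, there is a finite set $U_n\subset T_n$ such that
\begin{equation}\label{eq:PP}
Tq_n=T_nq_n,\qquad q_nTq_n=T_{2n}q_n,\qquad \sum_{u\in U_n}uq_nu^*=1.
\end{equation}
The first equality is the pull-down identity.
By \eqref{eq:commutants} and the form of $q_n$, \emph{the system $(B_n,D_n,q_n,\tau)_{n\geqslant0}$ is determined up to isomorphism by the standard invariant.}

We write $E_n$ and $E_T$ for the trace-preserving conditional expectations onto $B_n$ and $T$, also viewed as projections on $L^2(S)$.
Linear maps are applied to matrices entry by entry.
For columns over $L^2(S)$, we put $\langle x,y\rangle=\sum_i\langle x_i,y_i\rangle$ and $\|x\|_2^2=\langle x,x\rangle$.
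If $h$ is a positive element of a finite dimensional C$^*$-algebra, then $h^+$ is its inverse on its support.

\section{Extension of multipliers}\label{sec:extension}

We begin with some immediate consequences of the setup.

\begin{lemma}\label{lem:basic}
Let $n\geqslant0$ and $q=q_n$.
\begin{enumerate}
\item For $x,y\in L^2(S)$, we have $\langle x,y\rangle=\sum_{u\in U_n}\langle xuq,yuq\rangle$.
\item For $s,t\in T$, there is $r\in T$ such that $sbtq=rbq$ for all $b\in B_n$.
\item For $c\in B_{2n}q$, we have $\|c\|_2=\tau(q)^{1/2}\|c\|$.
\item $S_0:=\spann TBT$ is a weakly dense $*$-subalgebra of $S$.
\item $E_n$ commutes with every bounded $T$-bimodular operator on $L^2(S)$. In particular, $E_n(T)\subset D_n$ and $E_T(B_n)\subset D_n$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Use $\sum_u uqu^*=1$.

(2) Write $tq=t_0q$ with $t_0\in T_n$, and take $r=st_0$.

(3) The element $c^*c\in qB_{2n}q$ commutes with $T_{2n}q=qTq$.
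So it lies in $(qTq)'\cap qSq=(T'\cap S)q=\C q$.

(4) By \eqref{eq:PP}, $T=\spann T_nqT_n$. Hence $B_nTB_n\subset\spann T_nB_{2n}T_n$, and $S_0$ is a $*$-algebra. It contains $T$ and $e_1\in B_1$.

(5) The space of $T_n$-central vectors of $L^2(S)$ is $L^2(T_n'\cap S)=B_n$. It is invariant under such an operator and under its adjoint. For the last assertion, take the operator $E_T$.
\end{proof}

The next lemma is a polar decomposition over $D_m$.

\begin{lemma}\label{lem:polar}
Let $m\geqslant0$ and $r\in\Mat_{k,d}(T)$.
Then $r=vh$, with $v\in\Mat_{k,d}(T)$ and $h\in\Mat_d(D_m)$ such that
$$\|rc\|_2=\|hc\|_2\quad\text{and}\quad\|vc\|_2\leqslant\|c\|_2\quad\text{for every column }c\in B_m^d.$$
\end{lemma}

\begin{proof}
Put $h=E_m(r^*r)^{1/2}\in\Mat_d(D_m)$, $p=h^+h$ and $v=rh^+$.
We have $E_m((1-p)r^*r(1-p))=0$, so $r=rp=vh$.
Moreover, $\|rc\|_2^2=\tau(c^*E_m(r^*r)c)=\|hc\|_2^2$.
Applying this to $h^+c$ gives $\|vc\|_2=\|pc\|_2\leqslant\|c\|_2$.
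\end{proof}

Following \cite[Section 3]{PV}, we make the next definition.

\begin{defi}
A \emph{multiplier} is a $D$-bimodular linear map $\theta:B\to B$ such that $\theta(B_n)\subset B_n$ for all $n$.
We put $\|\theta\|=\sup_n\|\theta|_{B_n}\|$ and $\|\theta\|_\cb=\sup_n\|\theta|_{B_n}\|_\cb$.
\end{defi}

A $T$-bimodular map on $S$ preserves each $B_n=T_n'\cap S$, so it restricts to a multiplier. Here is the converse.

\begin{prop}\label{prop:extension}
Let $\theta$ be a multiplier with $\|\theta\|_\cb<\infty$.
Then $\theta$ extends to a normal $T$-bimodular map $\varphi_\theta:S\to S$ such that
$$\|\varphi_\theta\|_\cb=\|\theta\|_\cb\quad\text{and}\quad\|\varphi_\theta(x)\|_2\leqslant\|\theta\|\,\|x\|_2\ \text{ for all }x\in S.$$
\end{prop}

\begin{proof}
\textbf{Step 1.} \textit{The multiplier extends to $L^2(S)$.}

Take $s_i,t_i\in T$ and $b_i\in B_n$ for $1\leqslant i\leqslant d$, and put
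$$x=\sum_is_ib_it_i,\qquad x'=\sum_is_i\theta(b_i)t_i.$$
Let $q=q_n$, let $u\in U_n$, and let $b$ be the column $(b_i)$.
By Lemma \ref{lem:basic}.2, there is a row $r\in\Mat_{1,d}(T)$ with $xuq=rbq$ and $x'uq=r\theta(b)q$.
Let $h$ be given by Lemma \ref{lem:polar} for $m=2n$.
The columns $hbq$ and $\theta(hbq)=h\theta(b)q$ have their entries in $B_{2n}q$.
On this space the two norms are proportional, by Lemma \ref{lem:basic}.3. Therefore
$$\|x'uq\|_2=\|\theta(hbq)\|_2\leqslant\|\theta\|\,\|hbq\|_2=\|\theta\|\,\|xuq\|_2.$$
Summing the squares over $u$ gives $\|x'\|_2\leqslant\|\theta\|\,\|x\|_2$.
So $x\mapsto x'$ is well defined on $S_0$.
It extends to a $T$-bimodular operator $\Phi$ on $L^2(S)$, of norm at most $\|\theta\|$, which agrees with $\theta$ on $B$.
By Lemma \ref{lem:basic}.5,
\begin{equation}\label{eq:commute}
E_m\circ\Phi=\theta\circ E_m\quad\text{for all }m.
\end{equation}

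\textbf{Step 2.} \textit{The operator $\Phi$ is completely bounded on $S$.}

Let $z\in\Mat_k(S)$ and let $x,y\in S_0^k$ be columns.
Choose $n$ such that their entries lie in $\spann TB_nT$, and let $q=q_n$ and $u\in U_n$.
Let $b\in B_{2n}^d$ be a column whose entries span $B_nq$.
By Lemma \ref{lem:basic}.2, $xuq=rb$ and $yuq=r'b$ for some $r,r'\in\Mat_{k,d}(T)$.
Write $r=vh$ and $r'=v'h'$ as in Lemma \ref{lem:polar}, with $m=2n$.
Put
$$a=E_{2n}(v'^*zv)\in\Mat_d(B_{2n}).$$
For $c,c'\in B_{2n}^d$, we have $|\langle ac,c'\rangle|=|\langle zvc,v'c'\rangle|\leqslant\|z\|\,\|c\|_2\|c'\|_2$. Hence $\|a\|\leqslant\|z\|$.
By bimodularity and \eqref{eq:commute}, $E_{2n}(v'^*\Phi(z)v)=\theta(a)$. Thus
$$|\langle\Phi(z)xuq,yuq\rangle|=|\langle\theta(a)hb,h'b\rangle|\leqslant\|\theta\|_\cb\|z\|\,\|xuq\|_2\|yuq\|_2.$$
Summing over $u$, Lemma \ref{lem:basic}.1 and the Cauchy-Schwarz inequality give
$$|\langle\Phi(z)x,y\rangle|\leqslant\|\theta\|_\cb\|z\|\,\|x\|_2\|y\|_2.$$
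So $x\mapsto\Phi(z)x$ extends to a bounded operator on $L^2(S)^k$.
It commutes with the right action of $S_0$, hence with that of $S$, so it is left multiplication by an element of $\Mat_k(S)$.
Evaluating on the standard basis columns shows that this element is $\Phi(z)$.
Thus $\Phi(z)\in\Mat_k(S)$ and $\|\Phi(z)\|\leqslant\|\theta\|_\cb\|z\|$.

Put $\varphi_\theta=\Phi|_S$. Then $\|\varphi_\theta\|_\cb\leqslant\|\theta\|_\cb$, with equality because $\varphi_\theta$ extends $\theta$.
This map is bounded and $\|\cdot\|_2$-continuous, hence normal.
\end{proof}

\section{The Cowling-Haagerup constant}\label{sec:constant}

We recall the definition from \cite[Section 2]{Brothier}.
A $T$-bimodule is \emph{bifinite} if it is finitely generated both as a left module and as a right module.

\begin{defi}
Let $C<\infty$. A \emph{completely bounded approximation of the identity} (CBAI) with constant $C$ for $T\subset S$ is a sequence of normal $T$-bimodular maps $\varphi_l:S\to S$ with bifinite ranges, such that
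$$\limsup_l\|\varphi_l\|_\cb\leqslant C\quad\text{and}\quad\lim_l\|\varphi_l(x)-x\|_2=0\ \text{ for all }x\in S.$$
The infimum of the possible $C$ is denoted by $\Lcb(N,M)$, with $\inf\emptyset=\infty$.
The subfactor is \emph{weakly amenable} when $\Lcb(N,M)<\infty$.
\end{defi}

It remains to express the condition on the range inside $B$.
Call a multiplier $\theta$ \emph{finite} if there is $n$ such that
\begin{equation}\label{eq:finite}
\theta(B_m)q_m\subset\spann D_{2m}\theta(B_n)q_m\quad\text{for all }m\geqslant n.
\end{equation}

\begin{prop}\label{prop:finite}
\leavevmode
\begin{enumerate}
\item If $\varphi:S\to S$ is $T$-bimodular with bifinite range, then $\varphi|_B$ is a finite multiplier.
\item If $\theta$ is a finite multiplier with $\|\theta\|_\cb<\infty$, then $\varphi_\theta$ has bifinite range.
\end{enumerate}
\end{prop}

\begin{proof}
For a multiplier $\theta$, put $W_n=\spann T\theta(B_n)T$. Bars denote closures in $L^2(S)$.
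By Lemma \ref{lem:basic}.2,
\begin{equation}\label{eq:W}
W_nq_m=\spann T\theta(B_n)q_m\quad\text{for }m\geqslant n.
\end{equation}

Proof of (1). Let $\theta=\varphi|_B$.
The Hilbert bimodule $\overline{\varphi(S)}$ has finite left and right dimensions, so its algebra of endomorphisms is finite dimensional \cite{Jones}.
Its increasing sequence of subbimodules $\overline{W_m}$ is therefore constant from some index $n$ on.
For $m\geqslant n$, we get $\theta(B_m)q_m\subset\overline{W_nq_m}$.
Now apply $E_{2m}$. It fixes $\theta(B_m)q_m$ pointwise.
By \eqref{eq:W}, it maps $\overline{W_nq_m}$ into the finite dimensional space $\spann D_{2m}\theta(B_n)q_m$.
This proves \eqref{eq:finite}.

Proof of (2). Take $n$ as in \eqref{eq:finite}, and put $W=W_n$ and $q=q_n$.
For $m\geqslant n$ and $c\in B_m$, we have
$$\theta(c)=\sum_{u\in U_m}u\,\theta(c)q_m\,u^*\in W.$$
Hence $\varphi_\theta(S_0)=W$, and so $W\subset\varphi_\theta(S)\subset\overline W\cap S$.

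Let $b=(b_i)$ be a finite column whose entries span $\theta(B_n)q$.
By \eqref{eq:W}, the elements of $Wq$ are the products $rb$, where $r$ is a row over $T$.
The matrix $g=E_T(bb^*)$ is positive and has entries in $D_{2n}$.
We have $gg^+b=b$, because the column $c=(1-gg^+)b$ satisfies $E_T(cc^*)=0$.
So the identity
$$y=E_T(yb^*)g^+b$$
holds for every $y=rb\in Wq$, and by continuity for every $y\in\overline{Wq}$.
If $x\in\overline W\cap S$ and $u\in U_n$, it shows that $xuq\in\sum_iTb_i$.
Since $x=\sum_u xuqu^*$, we obtain
$$\overline W\cap S\subset\sum_{i}\sum_{u\in U_n}Tb_iu^*\subset W.$$
Thus $\varphi_\theta(S)=W$, and this left module is generated by the finitely many $b_iu^*$.
Likewise, by \eqref{eq:PP} and Lemma \ref{lem:basic}.2, $W^*$ is generated as a left module by the finite dimensional spaces $\theta(B_n)^*qu^*$, $u\in U_n$.
So $W$ is also finitely generated as a right module.
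\end{proof}

\begin{theo}\label{theo:main}
If $N\subset M$ and $\tilde N\subset\tilde M$ are extremal finite index subfactors of type II$_1$ whose standard invariants are isomorphic, then
$$\Lcb(N,M)=\Lcb(\tilde N,\tilde M).$$
\end{theo}

\begin{proof}
We claim that $T\subset S$ has a CBAI with constant $C$ if and only if there is a sequence of finite multipliers $\theta_l$ such that
$$\limsup_l\|\theta_l\|_\cb\leqslant C\quad\text{and}\quad\lim_l\|\theta_l(b)-b\|_2=0\ \text{ for all }b\in B.$$
This condition involves only the system $(B_n,D_n,q_n,\tau)_n$, which is determined by the standard invariant. So the claim implies the theorem.

Given a CBAI, its restriction to $B$ is such a sequence, by Proposition \ref{prop:finite}.1.

Conversely, let $(\theta_l)_l$ be such a sequence. After dropping finitely many terms, we have $\sup_l\|\theta_l\|_\cb<\infty$.
By Propositions \ref{prop:extension} and \ref{prop:finite}.2, the maps $\varphi_l=\varphi_{\theta_l}$ are normal and $T$-bimodular, have bifinite ranges, and satisfy $\limsup_l\|\varphi_l\|_\cb\leqslant C$.
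For $s,t\in T$ and $b\in B$,
$$\|\varphi_l(sbt)-sbt\|_2\leqslant\|s\|\,\|t\|\,\|\theta_l(b)-b\|_2\longrightarrow0.$$
By Proposition \ref{prop:extension}, the $\varphi_l$ are uniformly bounded as operators on $L^2(S)$.
The convergence therefore passes from $S_0$ to all of $S$, and $(\varphi_l)_l$ is a CBAI with constant $C$.
\end{proof}

\begin{remark}
The same proof shows that every bounded multiplier satisfies $\|\theta\|_\cb=\|\theta\|$.
Indeed, let $f_n\in B_n$ be the Jones projection of $M_{-n}\subset M\subset M_n$.
Then $B_n\subset M_n=\spann Mf_nM$, so $(\spann TB_nT)q_n=Tf_nq_n$.
In Step 2 of the proof of Proposition \ref{prop:extension}, we may thus take $d=1$ and $b=f_nq_n$, and only $\|\theta\|$ enters the estimates.
Consequently, every normal $T$-bimodular map $\varphi:S\to S$ satisfies
$$\|\varphi\|_\cb=\|\varphi\|=\sup_n\|\varphi|_{M_{-n}'\cap M_n}\|.$$
For earlier results on automatic complete boundedness of module maps, see \cite{Smith,PSS}.
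For irreducible inclusions of finite index, Wan and Wu compute the completely bounded norm of a bimodular map from its value on a Jones projection \cite[Section 3]{WW}.
\end{remark}

\end{document}
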